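# Effective Scenarios and Sharp Guarantees for Chance-Constrained Optimization with Discarded Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study convex programs in $d$ variables with $N$ sampled constraints, $k$ of which are discarded to improve the objective. The standard feasibility guarantee, due to Campi and Garatti, is a binomial tail multiplied by $\binom{k+d-1}{k}$. We settle whether this factor is needed. It cannot be replaced by any smaller number, and for general discarding rules the logarithmic loss it causes is real, including its leading constant. For optimal discarding, however, that loss disappears. With confidence $1-\beta$, the violation probability is at most $k/N+O\big((\sqrt{kD}+D)/N\big)$, where $D=d+\ln(12/\beta)$, and this order is attained. The proof applies the removal test that defines effective scenarios along a path of random subsamples. As consequences, we determine the sample complexity of convex chance-constrained optimization up to an absolute constant and obtain an optimal proper agnostic learner for halfspaces.

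## 1 Introduction

Many decisions under uncertainty may violate their constraints, provided that this happens with probability at most $\varepsilon$. When the distribution is known only through data, it is natural to impose $N$ sampled constraints and allow $k$ of them to fail. Choosing these $k$ constraints in the best possible way is called *optimal discarding*. It is the sample average approximation of the chance constraint. The resulting decision is fitted to the data, so its true violation probability $V$ tends to exceed $k/N$. This paper determines by how much.

For $k=0$, the exact answer is a binomial tail [6, 7]. For $k>0$, Campi and Garatti [8] bound the probability that $V>\varepsilon$ by a binomial tail times the *prefactor* $\binom{k+d-1}{k}$; see also Calafiore [4]. Their lower bound is the binomial tail alone, which leaves the whole prefactor in question. For $k\gg d$, the prefactor raises the guaranteed margin $NV-k$ from order $d+\sqrt k$ to order $\sqrt{kd\ln(k/d)}$.

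Later work avoids the prefactor by changing the method. Romao, Papachristodoulou, and Margellos [19] remove support constraints in a prescribed cascade, and Garatti and Campi [11] penalize the size of the violations. Calafiore [5] recently derived exact risk laws that cover the cascade, and attributes the prefactor to the wider class of rules allowed in [4, 8]. None of these results covers optimal discarding. Analyses based on uniform convergence do cover it, but they need finiteness, Lipschitz, or Vapnik–Chervonenkis (VC) assumptions and have logarithmic factors of their own [1, 17]. Convex constraints can have infinite VC dimension already in the plane.

The same issue arises in learning theory. Agnostic sample compression must lose a logarithmic factor in general [13]. The factor can be avoided when deleting points outside the compression set never changes the output [14]. Optimal discarding lacks this stability, because deleting a violated constraint frees part of the budget.

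Three questions thus remain:

1. Can the prefactor be replaced by a smaller number?
2. At a fixed confidence level, does some discarding rule incur the logarithmic loss?
3. Does optimal discarding incur it?

The answers are no (Theorem 2), yes (Theorem 3), and no (Theorem 1). The first and third answers are compatible because the example that forces the full prefactor does so in the far tail.

Our starting point is the work of Rahimian, Bayraksan, and Homem-de-Mello [18] on multistage distributionally robust optimization. They call a scenario *effective* if its removal changes the optimum, and they determine the effectiveness of a whole scenario path from one-step tests. We apply the removal test along a different kind of path, formed by the solutions of denser and denser subsamples, and control its endpoint one step at a time. We use their idea but none of their theorems. In a single sampled program, effective scenarios are the older *support constraints* of [6].

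The new observation is the following. Because few scenarios are effective, removing retained scenarios at random creates few new violations. If the original decision was optimal, the removal also repairs few old violations, since otherwise it would yield a better decision within the budget. The two decisions therefore violate nearly the same scenarios, and this permits a chaining argument without any VC assumption.

Section 2 fixes notation, and Section 3 develops the removal test. Section 4 proves the main result. Section 5 gives the lower bounds, Section 6 presents two applications, and Section 7 concludes.

## 2 Background and Notation

### 2.1 Sampled Programs

Let $\mathcal X$ be a set of decisions with a total order $\preceq$, where smaller is better. Each scenario $\xi$ imposes a constraint $x\in\mathcal X_\xi\subseteq\mathcal X$. Given independent scenarios $\xi_1,\dots,\xi_N$ with law $P$, define
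$$V(x):=P\{\xi:x\notin\mathcal X_\xi\},\qquad v(x):=|\{i\le N:x\notin\mathcal X_{\xi_i}\}|.$$
Families of scenarios are indexed, so repetitions count separately. A family is *feasible* if some decision satisfies all its constraints. As is customary, we assume that the events considered are measurable.

**Assumption 1.** Every finite feasible family $S$ has a least feasible decision $x(S)$. Moreover, $x(S)=x(B)$ for some $B\subseteq S$ with $|B|\le d$. We call $B$ a *basis* of $S$.

By a *convex program* we mean that $\mathcal X\subset\mathbb R^d$ is compact and convex, each $\mathcal X_\xi$ is closed and convex, and decisions are ordered by a cost $c^\top x$ with ties broken lexicographically.

Convex programs satisfy Assumption 1. Indeed, the convex set $\{y\in\mathcal X:y\prec x(S)\}$ and the constraint sets of $S$ have no common point. By Helly's theorem, some subfamily of at most $d+1$ of these sets has none. That subfamily includes the first set, because the others contain $x(S)$. Its remaining members form a basis.

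A *discarding solution* is a decision $x(S)$, where $S$ is a feasible subfamily of the sample. The *optimal discarding solution* $\hat x_k$ is the least decision with $v(x)\le k$. It exists, and is a discarding solution, whenever some decision has $v(x)\le k$.

### 2.2 Background on the Sampling-and-Discarding Bound

Consider a convex program in which every finite family of constraints has a feasible set with nonempty interior and a unique minimizer. A rule is *admissible* if it removes $k$ sampled constraints and the resulting solution $x$ almost surely violates all of them. For every admissible rule, [8, Theorem 2.1] states that
$$\Pr\{V(x)>\varepsilon\}\le\binom{k+d-1}{k}\,\Phi(N,\varepsilon),\qquad \Phi(N,\varepsilon):=\sum_{i=0}^{k+d-1}\binom Ni\varepsilon^i(1-\varepsilon)^{N-i}.\tag{1}$$
We use (1) only for comparison. Our upper bound needs only Assumption 1, while the examples in Section 5 satisfy all the hypotheses of (1).

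## 3 Effective Scenarios for a Sampled Program

### 3.1 Definition and Properties

**Definition 1.** A scenario $i$ of a feasible family $S$ is *effective* if $x(S\setminus\{i\})\ne x(S)$. Equivalently, $x(S\setminus\{i\})$ violates $i$.

If $B$ is a basis of $S$ and $B\subseteq S'\subseteq S$, then $x(B)\preceq x(S')\preceq x(S)$, so $x(S')=x(S)$. Hence every effective scenario lies in $B$, and at most $d$ scenarios are effective.

We next remove many scenarios at once. For a finite family $U$, let $W(y)\subseteq U$ be the set of scenarios violated by $y$. For $R\subseteq U$, let $R_p$ keep each member of $R$ independently with probability $p$. Part (ii) below is a form of the sampling lemma [12], and part (iii) follows the method of Clarkson and Shor [9].

**Proposition 1.** *Let $x=x(S)$ for a feasible $S\subseteq U$, let $R:=U\setminus W(x)$, and let $0<q\le p\le1$. Then:*

*(i) $x(R_p)\preceq x$ and $x(R)=x$.*

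*(ii) $\mathbb E\,|W(x(R_p))\setminus W(x)|\le d/p$.*

*(iii) For every decision $y$,*
$$\Pr\{U_q\text{ is feasible and }x(U_q)=y\}\ge(1-q)^{|W(x)|}(q/p)^d\,\Pr\{x(R_p)=y\}.$$

*Proof.* Part (i) holds because $x$ is feasible for $R$ and $S\subseteq R$.

For (ii), let $\pi_i$ be the probability that $x(R_p\setminus\{i\})$ violates $i\in R$. This event is independent of whether $i\in R_p$. So $i$ is an effective member of $R_p$ with probability $p\pi_i$, and it is violated by $x(R_p)$ with probability $(1-p)\pi_i$. The claim follows from $\sum_ip\pi_i\le d$.

For (iii), $U_q$ misses $W(x)$ with probability $(1-q)^{|W(x)|}$. Given this event, it has the law of $R_q$. Generate $R_q$ by keeping each member of $R_p$ with probability $q/p$. A fixed basis of $R_p$ survives with probability at least $(q/p)^d$, and then $x(R_q)=x(R_p)$. ∎

### 3.2 The Gap of a Discarding Solution

Proposition 1(ii) limits the violations that a removal creates. The following quantity limits those that it repairs.

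**Definition 2.** The *gap* of a discarding solution $x$ is
$$g(x):=v(x)-\min\{v(y):y\preceq x\}.$$

Clearly $0\le g(x)\le v(x)$. Every $y\prec\hat x_k$ has $v(y)>k$, so $g(\hat x_k)=0$.

## 4 Main Result for Optimal Discarding

**Theorem 1.** *There is an absolute constant $C$ with the following property. Suppose Assumption 1 holds, let $k\ge0$ and $\beta\in(0,1)$, and put $D:=d+\ln(12/\beta)$. With probability at least $1-\beta$, every discarding solution $x$ with $v(x)\le k$ satisfies*
$$|NV(x)-v(x)|\le C\Big(D+\sqrt{kD}+\sqrt{g(x)\,D\ln(2+k/D)}\Big).\tag{2}$$
*On this event, if $\hat x_k$ exists, then*
$$V(\hat x_k)\le\frac kN+C\,\frac{\sqrt{kD}+D}{N}.\tag{3}$$

Exact optimization is therefore not essential. The order in (3) holds for any discarding solution with $v(x)\le k$ and gap at most $k/\ln(2+k/D)$.

The proof compares the sample with an independent copy. Let $U$ consist of $2N$ independent scenarios indexed by $(i,\pm1)$, and let $\sigma_1,\dots,\sigma_N$ be independent uniform signs. Take the scenarios $(i,-\sigma_i)$ as the sample and the scenarios $(i,\sigma_i)$ as the copy. Let $v'(y)$ count the violations of $y$ in the copy, and define
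$$Z_y:=v'(y)-v(y)=\sum_{i=1}^N\sigma_i\big(\mathbf 1\{(i,1)\in W(y)\}-\mathbf 1\{(i,-1)\in W(y)\}\big).$$
Let $\rho(y,z):=|W(y)\triangle W(z)|$. We add a dummy decision $o$ with $W(o)=\emptyset$ and $Z_o=0$.

Let $J$ be the least integer with $J\ge22$ and $2^JD\ge k$. Set
$$K:=2^JD,\qquad p_j:=2^{j-J}\quad(0\le j\le J).$$
Then $k\le K\le2k+2^{22}D$ and $p_0=D/K$. Given $U$, let $\mu(y)$ be the probability that $U_{p_0}$ is feasible with solution $y$, and set $\mu(o):=1$. The measure $\mu$ has finite support and total mass at most 2, and it does not depend on $\sigma$.

We need two lemmas. Lemma 1 is a standard step in chaining with majorizing measures [20], in a form close to [2]. Lemma 2 is where the gap enters.

**Lemma 1.** *Given $U$, the following holds with probability at least $1-\beta/2$ over $\sigma$. For all independent random decisions $y,z$ whose laws are bounded pointwise by $e^h\mu$ and $e^{h'}\mu$,*
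$$\mathbb E|Z_y-Z_z|\le\sqrt{8(h+h'+D)\,\mathbb E\rho(y,z)},$$
*where the expectations are over $y$ and $z$ only.*

*Proof.* For fixed $y,z$, we have $Z_y-Z_z=\sum_i\sigma_ia_i$ with $\sum_ia_i^2\le2\rho(y,z)$. Put $F(y,z):=(Z_y-Z_z)^2/(8\rho(y,z))$, with $0/0:=0$. If $\rho(y,z)>0$ and $\eta$ is standard normal, then
$$\mathbb E_\sigma e^{F(y,z)}=\mathbb E_\eta\mathbb E_\sigma\exp\Big(\frac{\eta(Z_y-Z_z)}{2\sqrt{\rho(y,z)}}\Big)\le\mathbb E_\eta e^{\eta^2/4}=\sqrt2.$$
Thus $\Xi:=\sum_{y,z}\mu(y)\mu(z)e^{F(y,z)}$ has mean below 6. By Markov's inequality, $\Xi\le12/\beta\le e^D$ with probability at least $1-\beta/2$. On this event, Jensen's inequality gives $\mathbb EF\le\ln\mathbb Ee^F\le h+h'+D$. Now apply the Cauchy–Schwarz inequality to $|Z_y-Z_z|=\sqrt{8\rho F}$. ∎

**Lemma 2.** *If $x$ is a discarding solution and $y\preceq x$, then*
$$\rho(x,y)\le2|W(y)\setminus W(x)|+2g(x)+|Z_x-Z_y|.$$

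*Proof.* We have $\rho(x,y)=2|W(y)\setminus W(x)|+|W(x)|-|W(y)|$. Substitute $|W(z)|=2v(z)+Z_z$ for $z=x,y$, and use $v(x)-v(y)\le g(x)$. ∎

*Proof of Theorem 1.* Fix $U$ and $\sigma$ for which the conclusion of Lemma 1 holds. Let $x$ be any discarding solution with $v(x)\le k$. Write $g:=g(x)$, $w:=|W(x)|$, $a:=1+w/K$, and $R:=U\setminus W(x)$.

*Step 1: A path to $x$.* Let $y_{-1}:=o$, and let $y_0,\dots,y_J$ be independent, with $y_j$ distributed as $x(R_{p_j})$. By Proposition 1(i), $y_J=x$ and $y_j\preceq x$ for $j\ge0$.

Since $(1-p_0)^{-1}\le e^{2p_0}$, Proposition 1(iii) bounds the law of $y_j$ by $e^{h_j}\mu$, where $h_j:=jD+2wD/K$. For $y_{-1}$ we may take $h_{-1}:=0$. If $-1\le i<j\le J$, then $h_i+h_j+D\le4a(j+1)D$. Lemma 1 gives
$$\mathbb E|Z_{y_i}-Z_{y_j}|\le\sqrt{32a(j+1)D\;\mathbb E\rho(y_i,y_j)}.\tag{4}$$

*Step 2: The path approaches $x$ geometrically.* Let $r_j:=\mathbb E\rho(x,y_j)$, so that $r_J=0$. For $0\le j<J$, combine Lemma 2, Proposition 1(ii), and (4) for the pair $(j,J)$:
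$$r_j\le2K2^{-j}+2g+\sqrt{32a(J+1)Dr_j}.$$
The square root is at most $r_j/2+16a(J+1)D$. Hence, for $0\le j\le J$,
$$r_j\le4K2^{-j}+4g+32a(J+1)D.\tag{5}$$

Let $m$ be the largest index in $\{0,\dots,J\}$ with $K2^{-m}\ge g$. It exists because $g\le k\le K$. The sequence $(j+1)2^{-j}$ is nonincreasing, so $(J+1)D\le K(j+1)2^{-j}$. Therefore
$$r_j\le40aK(j+1)2^{-j}\qquad(0\le j\le m).$$

*Step 3: Summing the one-step changes.* Since $r_{-1}=w\le aK$, for $0\le j\le m$ we have
$$\mathbb E\rho(y_{j-1},y_j)\le r_{j-1}+r_j\le120aK(j+1)2^{-j}.$$
By (4),
$$\sum_{j=0}^m\mathbb E|Z_{y_j}-Z_{y_{j-1}}|\le62a\sqrt{KD}\sum_{j\ge0}(j+1)2^{-j/2}\le750a\sqrt{KD}.$$

If $m<J$, we finish with a single step from $y_m$ to $x$. In this case $K2^{-m}<2g$, so (5) gives $r_m\le12g+32a(J+1)D$. By (4),
$$\mathbb E|Z_x-Z_{y_m}|\le20a\sqrt{g(J+1)D}+32a(J+1)D.$$
The last term is at most $48a\sqrt{KD}$, because $(J+1)2^{-J/2}\le3/2$. In both cases,
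$$|Z_x|\le a\Psi(x),\qquad\Psi(x):=800\sqrt{KD}+20\sqrt{g(x)(J+1)D}.$$

Now $w=2v(x)+Z_x$ gives $a\le3+|Z_x|/K$. Since $J\ge22$, we also have
$$\Psi(x)/K\le\big(800+20\sqrt{J+1}\big)2^{-J/2}\le1/2.$$
It follows that $|Z_x|\le6\Psi(x)$. With probability at least $1-\beta/2$, this holds simultaneously for all discarding solutions with $v(x)\le k$.

*Step 4: Removing the copy.* Let $E$ be the event that some such $x$ has $|NV(x)-v(x)|>6\Psi(x)+1$. On $E$, select one of these decisions using the sample alone. Given the sample, $v'(x)$ is binomial with mean $NV(x)$. A binomial variable has a median within 1 of its mean [16]. Thus $|Z_x|>6\Psi(x)$ with conditional probability at least $1/2$, and Step 3 yields $\Pr(E)\le\beta$.

Finally, $K=O(k+D)$ and $J+1=O(\ln(2+k/D))$. This proves (2), and (3) follows from $g(\hat x_k)=0$. ∎

## 5 Sharpness of the Bounds

### 5.1 Optimal Discarding

Consider minimizing $\sum_ix_i$ over $[0,1]^d$. A scenario imposes $x_i\ge\tau$, where $i\in\{1,\dots,d\}$ and $\tau\in(0,1)$ are independent and uniform. For $k<N$, the solution $\hat x_k$ almost surely violates exactly $k$ scenarios, so optimal discarding is admissible.

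**Theorem 2.** *For this linear program, the following hold for all $d\ge1$ and $k\ge0$.*

*(i) If $\Pr\{V(\hat x_k)>\varepsilon\}\le A\,\Phi(N,\varepsilon)$ for all $N\ge k+d$ and $\varepsilon\in(0,1)$, then $A\ge\binom{k+d-1}{k}$.*

*(ii) There are absolute constants $c_0,\beta_0>0$ such that, for $\beta\le\beta_0$, $D=d+\ln(12/\beta)$, and all sufficiently large $N$,*
$$\Pr\{NV(\hat x_k)>k+c_0(\sqrt{kD}+D)\}>\beta.$$

*Proof.* Here $V(x)=\sum_i(1-x_i)/d$, so optimal discarding divides its budget among the coordinates so as to maximize $V$. As $N\to\infty$, the points $N(1-\tau)/d$ belonging to the $d$ coordinates converge to independent unit-rate Poisson processes. Hence $NV(\hat x_k)$ converges in law to
$$G:=\max_\kappa G_\kappa,\qquad G_\kappa:=\sum_{i=1}^d\sum_{j=1}^{\kappa_i+1}E_{ij}.$$
The $E_{ij}$ are independent standard exponentials, and $\kappa$ ranges over the $\binom{k+d-1}{k}$ nonnegative integer vectors with sum $k$. Write $\Gamma_\ell$ for a sum of $\ell$ independent standard exponentials, and put $n:=k+d$.

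(i) Each $G_\kappa$ has the law of $\Gamma_n$, and $\Phi(N,t/N)\to\Pr\{\Gamma_n>t\}$. The hypothesis therefore gives $\Pr\{G>t\}\le A\Pr\{\Gamma_n>t\}$ for all $t>0$.

For $\kappa\ne\kappa'$, write $G_\kappa=H+Y$ and $G_{\kappa'}=H+Y'$, where $H$ is the sum of the $r$ shared exponentials and $1\le r\le n-1$. For every real $u\le t$, we have $\Pr\{H>u\}\le(1+t)^{r-1}e^{-u}$. Taking $u=t-(Y+Y')/2$ gives
$$\Pr\{G_\kappa>t,\ G_{\kappa'}>t\}\le(1+t)^{r-1}e^{-t}\,\mathbb Ee^{(Y+Y')/2}=O(t^{n-2}e^{-t}).$$
On the other hand, $\Pr\{\Gamma_n>t\}\sim t^{n-1}e^{-t}/(n-1)!$ as $t\to\infty$. By Bonferroni's inequalities, $\Pr\{G>t\}/\Pr\{\Gamma_n>t\}\to\binom{k+d-1}{k}$, which proves (i).

(ii) Put $t:=\ln(1/\beta)$, and take $\beta_0$ small. It suffices to show, for each $M\in\{d,t,\sqrt{kt},\sqrt{kd}\}$, that $G-k$ exceeds an absolute positive multiple of $M$ with probability greater than $\beta$. Let
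$$p_*:=\inf_{\ell\ge1}\Pr\{\Gamma_\ell>\ell+\sqrt\ell\}\le e^{-2}.$$
The central limit theorem gives $p_*>0$.

The cases $M=d$ and $M=t$ follow from $\Pr\{G>k+d\}\ge p_*$ and $\Pr\{G>k+t/2\}\ge p_*e^{-t/2}$.

For $M=\sqrt{kt}$, we may assume $t\le k$, since otherwise $M\le t$. Split $k$ of the exponentials in a fixed $G_\kappa$ into $h:=\lfloor t/(2\ln(1/p_*))\rfloor\ge1$ blocks of size at least $k/(2h)$. With probability at least $p_*^h\ge e^{-t/2}$, every block sum exceeds its mean by its standard deviation. Then $G>k+\sqrt{kh/2}$.

For $M=\sqrt{kd}$, the preceding cases let us assume $2\le d\le k$. Form $h:=\lfloor d/2\rfloor$ disjoint pairs of coordinates, and split $k$ into $h$ budgets of size at least $k/(2h)$. A pair with budget $\ell$ can contribute at least $\max(Y,Y')$ to $G$, where $Y,Y'$ are independent copies of $\Gamma_\ell$. This maximum has variance at most $2\ell$ and mean
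$$\ell+\tfrac12\mathbb E|Y-Y'|\ge\ell+\tfrac12\mathbb E|Y-\ell|\ge\ell+\tfrac12p_*\sqrt\ell.$$
The sum over the pairs has variance at most $2k$, and its mean exceeds $k$ by at least $\frac12p_*\sqrt{kh/2}$. By Cantelli's inequality, the sum exceeds $k$ by half this amount with probability at least an absolute positive constant. ∎

### 5.2 General Discarding Rules

Fix $d\ge2$ and $\theta>0$, and let $N\varepsilon=k+\sqrt{2\theta k\ln k}$. Chernoff's bound gives $\Phi(N,\varepsilon)\le k^{-\theta+o(1)}$. Thus the right-hand side of (1) tends to zero as $k\to\infty$ whenever $\theta>d-1$. The next theorem shows that this threshold is exact. In particular, the gap term in (2) cannot be dropped.

**Theorem 3.** *Fix $d\ge2$ and $0<\theta<d-1$. For every large $k$ and every $N\ge k^2$, there are a convex program in $\mathbb R^d$ and an admissible rule whose solution $x$ satisfies*
$$\Pr\{NV(x)>k+\sqrt{2\theta k\ln k}\}\ge1-o(1)\qquad(k\to\infty).$$

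*Proof.* We construct $k^{d-1-o(1)}$ discarding solutions whose errors are conditionally independent.

*The program.* Put $m:=\lfloor k/\ln^2k\rfloor$ and $\Lambda:=\{0,\dots,m\}^{d-1}$. Minimize $z+\sum_iu_i$ over
$$(u,z)\in[0,m+1]^{d-1}\times[-1,d(m+1)^2].$$
There are two kinds of scenarios.

- For each $1\le i\le d-1$ and $1\le j\le m$, a *threshold of type $(i,j)$* occurs with probability $(\ln k)/N$. It imposes $u_i\ge\tau$, with $\tau$ uniform on $[j,j+\frac14]$. The total probability of thresholds is $q=o(k/N)$.
- Otherwise a *function scenario* occurs. It draws independent uniform numbers $\zeta_a\in(0,1)$, $a\in\Lambda$, and imposes
$$z\ge f(u):=\max_{a\in\Lambda}\big\{\|u\|^2-\|u-a\|^2+\zeta_a/2\big\}.$$

Each term in the maximum is affine and nondecreasing in $u$, and $0<f<d(m+1)^2$ on the domain. Every finite family therefore has a feasible set with nonempty interior and a unique solution. In that solution, $u_i$ is the largest threshold in coordinate $i$, or 0 if there is none. The coordinate $z$ is the largest value $f(u)$, or $-1$ if there is none.

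The solution always has $u\in b+[0,\frac14]^{d-1}$ for some $b\in\Lambda$. For $a\ne b$, we then have $\|u-a\|^2-\|u-b\|^2\ge\frac12$, so
$$f(u)=\|u\|^2-\|u-b\|^2+\zeta_b/2.\tag{6}$$

*The rule.* Consider removals of the following form. First discard some number of the largest thresholds in each coordinate, which fixes $u$ and $b$. Then discard the function scenarios with the largest $\zeta_b$, so that $k$ scenarios are discarded in total. Such a removal always exists. By (6), its solution almost surely violates exactly the discarded scenarios. The rule chooses a removal of this form with the largest $V$, and it is admissible.

*Many candidates are available.* For $b\in\{1,\dots,m\}^{d-1}$, let $n_b$ count the sampled thresholds of types $(i,j)$ with $j>b_i$. Write $\mathbb En_b=Nq_b$. Call $b$ *good* if every type $(i,b_i)$ occurs in the sample and $n_b\le Nq_b+\sqrt k$.

By a union bound and Chebyshev's inequality, $b$ fails to be good with probability at most $(d-1)/k+Nq/k=o(1)$. By Markov's inequality, with probability $1-o(1)$ at least $m^{d-1}/2$ points are good and more than $k$ function scenarios occur. Condition on the scenario kinds and the thresholds, and assume that these two events hold.

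*Each candidate has a chance of a large error.* For a good $b$, discard the $n_b$ thresholds just counted and the $\ell:=k-n_b$ function scenarios with the largest $\zeta_b$. Here $\ell=(1-o(1))k$ uniformly in $b$. Let $T_b$ be the $(\ell+1)$st smallest sampled value of $1-\zeta_b$. By (6), the solution has
$$V\ge q_b+(1-q)T_b.$$
Set $\omega:=\sqrt{2\theta\ln k}$ and $\lambda:=\ell+(\omega+2)\sqrt k$. Since $q\lambda=o(1)$, the event $T_b>\lambda/N$ implies
$$NV\ge n_b-\sqrt k+\lambda-o(1)>k+\omega\sqrt k.$$

This event has probability at least $\Pr\{\mathrm{Bin}(N,\lambda/N)\le\ell\}$. For integers $j\in[\ell-\sqrt k,\ell]$, both $j^2$ and $\lambda^2$ are $O(N)$. Stirling's formula and the inequality $\ln(1+s)\ge s-s^2/2$ for $s\ge0$ give
$$\Pr\{\mathrm{Bin}(N,\lambda/N)=j\}\ge c_1\frac{e^{-\lambda}\lambda^j}{j!}\ge\frac{c_2}{\sqrt j}\exp\Big(-\frac{(\lambda-j)^2}{2j}\Big)\ge k^{-1/2-\theta-o(1)},$$
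with absolute constants $c_1,c_2>0$. Summing over $j$ yields $\Pr\{T_b>\lambda/N\}\ge k^{-\theta-o(1)}$.

These events are conditionally independent, because different points $b$ use different variables $\zeta_b$. There are $k^{d-1-o(1)}$ good points and $\theta<d-1$. Hence at least one of the events occurs with probability $1-o(1)$. ∎

## 6 Applications

### 6.1 Sample Complexity of Chance-Constrained Optimization

Consider a convex program in which some decision has $V(x)\le\varepsilon-\gamma$. An *$(\varepsilon,\gamma)$-solution* is a decision $x$ with
$$V(x)\le\varepsilon\quad\text{and}\quad c^\top x\le\min\{c^\top y:V(y)\le\varepsilon-\gamma\}.$$
The minimum is attained because $V$ is lower semicontinuous. This is the feasibility and optimality guarantee considered in [8]. The bound (1) leads to a sample size of order $\varepsilon\gamma^{-2}\big(d\ln(\varepsilon/\gamma)+\ln(1/\beta)\big)$.

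**Theorem 4.** *Let $0<\gamma\le\varepsilon/2$, $\varepsilon\le1/3$, and $0<\beta\le1/4$. The worst-case number of samples needed to find an $(\varepsilon,\gamma)$-solution with probability at least $1-\beta$ is*
$$\Theta\Big(\frac{\varepsilon}{\gamma^2}\Big(d+\ln\frac1\beta\Big)\Big).$$
*Optimal discarding with $k=\lfloor(\varepsilon-\gamma/2)N\rfloor$ attains this order.*

*Proof.* Let $N$ be at least a large constant times the displayed quantity, and let $x^\circ$ attain the minimum above. By Bernstein's inequality, $v(x^\circ)\le k$ with probability at least $1-\beta/2$. In that case $\hat x_k$ exists and $\hat x_k\preceq x^\circ$. Theorem 1, with $\beta/2$ in place of $\beta$, gives $V(\hat x_k)\le k/N+\gamma/2\le\varepsilon$.

For the lower bound, we use a standard change of measure. Take $\mathcal X=[-1,1]^d$ and $\alpha:=\varepsilon-\gamma$. For $s\in\{\pm1\}^d$ and each $i$, let $P_s$ impose $s_ix_i\ge\frac12$ with probability $(\alpha+4\gamma)/d$, and $-s_ix_i\ge\frac12$ with probability $\alpha/d$. With the remaining probability it imposes nothing. Then $V(s)=\alpha$. Moreover, $V(x)\le\varepsilon$ forces $s_ix_i\ge\frac12$ for at least $3d/4$ indices.

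Draw $s$ uniformly, and let $A$ be the event that the output of a given successful algorithm has this last property. With samples from $P_s$, we have $\Pr(A)\ge1-\beta$. Let $P_0$ give each of the $2d$ constraints probability $(\alpha+2\gamma)/d$. With samples from $P_0$, the output is independent of $s$. By symmetry and Hoeffding's inequality, we then have $\Pr(A)\le\min\{\frac12,e^{-d/8}\}$.

Both relative entropies between $P_s$ and $P_0$ are bounded by the corresponding $\chi^2$ divergences, and hence by $8\gamma^2/\alpha\le16\gamma^2/\varepsilon$. The data processing inequality, applied to $A$ in both directions, gives
$$\frac{16N\gamma^2}{\varepsilon}\ge\frac{3d}{32}-\ln2,\qquad\frac{16N\gamma^2}{\varepsilon}\ge\frac12\ln\frac1{4\beta(1-\beta)}\ge\frac1{10}\ln\frac1\beta.$$
Together, these inequalities prove the lower bound. ∎

### 6.2 Proper Agnostic Learning of Halfspaces

Let labeled examples $(z,y)\in\mathbb R^{d-1}\times\{\pm1\}$ have an arbitrary distribution, and let $\tau$ be the infimum of the error probabilities of halfspaces. An example imposes the constraint $y(w^\top z+b)\ge1$ on $x=(w,b)\in\mathbb R^d$. Order decisions by Euclidean norm, with ties broken lexicographically. Let $\hat x$ be the least decision among those minimizing $v$.

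**Corollary 1.** *There is an absolute constant $C'$ such that, with $D=d+\ln(12/\beta)$ and with probability at least $1-\beta$, the halfspace defined by $\hat x$ has error at most*
$$\tau+C'\Big(\sqrt{\tau D/N}+D/N\Big).$$

*Proof.* A nonempty closed convex set has a unique point of least norm. The decisions better than a given one form an open ball together with part of its boundary, which is a convex set. Assumption 1 thus follows as in Section 2.1.

Fix a halfspace with error at most $\tau+1/N$. By Bernstein's inequality, with probability at least $1-\beta/2$ it misclassifies at most $k=N\tau+O(\sqrt{N\tau D}+D)$ sample points. After a small shift and a rescaling, it satisfies the constraints of all the other points. Hence $v(\hat x)\le k$.

The decision $\hat x$ is a discarding solution with gap zero, and its error is at most $V(\hat x)$. Theorem 1, with $\beta/2$ in place of $\beta$, completes the proof. ∎

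For $\tau$ bounded away from $1/2$, this rate matches the classical lower bounds [10, Chapter 14]. The case $\tau=0$ appears in [3]. For general VC classes, proper learners must lose a factor $\sqrt{\ln(1/\tau)}$ [15]. Corollary 1 shows that for halfspaces, empirical risk minimization with a suitable tie-breaking rule avoids this loss.

## 7 Conclusions

We determined the statistical cost of discarding sampled constraints. The prefactor of Campi and Garatti is the smallest possible, and general rules attain the margin that it predicts. Optimal discarding has the smaller worst-case margin $\Theta(\sqrt{kD}+D)$, which makes it a minimax optimal method for convex chance-constrained optimization.

Two questions are left open. The constant in our proof of Theorem 1 is large, so (1) remains the better numerical certificate at practical sample sizes, and the best constant is unknown. We also do not know whether greedy removal of the most effective scenario satisfies (3).
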